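\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Alg{\mathrm{Alg}}
\newcommand\Cat{\mathrm{Cat}}
\newcommand\Coring{\mathrm{Coring}}
\newcommand\Spec{\mathrm{Spec}^{nc}\,}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\End{\mathrm{End}}
\newcommand\map{\mathrm{map}}
\newcommand\Tot{\mathrm{Tot}}
\newcommand\Perf{\mathrm{Perf}}
\newcommand\Mor{\mathrm{Mor}}
\newcommand\Mat{\mathrm{Mat}}
\newcommand\Ind{\mathrm{Ind}}
\newcommand\id{\mathrm{id}}
\renewcommand\H{\mathrm{H}}
\newcommand\cA{\mathcal{A}}
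\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\fX{\mathfrak{X}}
\newcommand\bG{\mathbb{G}}
\newcommand\ten{\otimes}
\newcommand\bt{\bullet}
\newcommand\pd{\partial}

\begin{document}

\begin{abstract}
We show that derived non-commutative affine schemes admit a theory of descent. Over a field, every morphism which is surjective on non-commutative points is of universal effective descent for perfect complexes and for bounded below modules, with no hypothesis of flatness or finiteness. These morphisms are exactly the universal effective epimorphisms, and they include the faithfully flat morphisms of commutative geometry. We also prove that groupoids of derived non-commutative affine schemes are equivalent to corings with a grouplike element. The two results combine to give a classification of geometric non-commutative stacks, and a Tannaka duality theorem without tensor products.
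\end{abstract}

\title{Descent and Tannaka duality for non-commutative derived stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Non-commutative (NC) affine schemes form the category opposite to associative algebras, so their fibre products are given by amalgamated free products $B*_AC$. Linear moduli problems extend to functors on these objects, and Pridham \cite{Pri} has developed the derived theory of such functors, with differential graded associative algebras (DGAAs) as test objects. His theory stops at prestacks, for want of a usable notion of descent. There are reasons to doubt that one exists: free products do not preserve flatness, and Reyes \cite{Rey} has shown that no subcanonical topology on NC affine schemes contains the Zariski covering families. Kontsevich and Rosenberg \cite{KR} glue NC spaces by linear means instead, presenting the sheaves on a space as comodules over a coring.

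We show that there is nevertheless a theory of descent, and that the stacks it produces are classified by corings.

Call a morphism $A\to B$ of connective DGAAs over a field a \emph{cover} if $C*_AB\neq0$ for every non-zero connective $C$ under $A$. This just says that $\Spec B\to\Spec A$ is surjective on non-commutative points, and it depends only on $\H_0A\to\H_0B$. Our first main result, Theorem \ref{descentthm}, is that every cover gives an equivalence
\[
\Perf(A)\simeq\lim_{n\in\Delta}\Perf(\underbrace{B*_A\cdots*_AB}_{n+1}),
\]
and likewise for all bounded below modules. Conversely, every universal effective epimorphism is a cover. Covers thus generate the finest subcanonical topology that can be generated by single morphisms. Projective modules, perfect complexes, Morita morphisms and cotangent complexes all satisfy descent for it, and faithfully flat maps of commutative algebras are covers.

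The second main result, Theorem \ref{coringthm}, holds over any base ring. It says that groupoids in derived NC affine schemes with objects $\Spec B$ are equivalent to $B$-corings with a grouplike element, modules on the quotient being comodules over the coring. Nothing of the kind is true for commutative groupoids, where the tori $\bG_m$ and $\bG_m^2$ already have isomorphic coalgebras of functions. For Artin groupoids it gives a non-commutative form of Lie's theorems with no connectedness hypothesis (Corollary \ref{liecor}).

Theorem \ref{tannakathm} combines the two. Stacks with an affine atlas $\Spec B$ are equivalent to connective $B$-corings with a grouplike element, and the points of such a stack are recovered from its category of modules and its structure sheaf, with no monoidal structure. As an illustration, every non-zero small abelian category over a field is the category of vector bundles on such a stack (Corollary \ref{abeliancor}).

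All of this rests on one feature of associative algebra. The kernel of the multiplication $B\ten_AB\to B$ is already the bimodule of differentials, without division by its square, so it turns free products into direct sums. Cosimplicial objects built from such sums are contractible.

The closest precedents that we know are these. Castiglioni and Corti\~nas \cite{CC} proved that for ordinary rings the cosimplicial ring of free products is homotopy equivalent to the Amitsur complex; \S\ref{verticessn} can be regarded as a derived version with coefficients in a descent datum. Kontsevich and Rosenberg prove flat descent in terms of comodules, and attach a \v Cech nerve of affine spaces to a flat coring generated by its grouplike element \cite[\S\S2.1, 2.3]{KR}. Orlov \cite{Orl} studies quasi-coherent modules on NC presheaves and the topologies for which they are sheaves. Bambozzi, Capoferri and Murro \cite{BCM} define covers by families of homotopy epimorphisms using conservativity of base change for algebras. The commutative model for Theorem \ref{descentthm} is Olivier's description of the canonical topology by pure morphisms (see \cite{AF}), and the use of purity and regular rings in the study of free products goes back to Cohn \cite{Coh}. For groups, precursors of Theorem \ref{coringthm} are the descriptions of cogroups by Berstein \cite{Ber} and by Bergman and Hausknecht \cite{BH}. The commutative model for Theorem \ref{tannakathm} is \cite{LurT}.

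In \S\ref{descentsn} we prove descent along pure morphisms, show that covers are pure, and give examples. In \S\ref{groupoidsn}, which needs only \S\ref{verticessn}, we compute direct images on the quotient of an affine groupoid and deduce the classification by corings. Geometric stacks are the subject of \S\ref{stacksn}. We make no claim about descent for unbounded modules or for algebras, and we do not classify higher hypergroupoids.

\subsubsection*{Notation}

We work over a commutative ring $R$, which will be a field $k$ in \S\S\ref{topologysn}, \ref{examplesn} and \ref{stacksn}. Gradings are homological. We write $\Alg$ for the $\infty$-category of unbounded DGAAs over $R$, and $\Alg_+$ for the full subcategory of \emph{connective} ones, meaning those with homology in non-negative degrees. The $\infty$-category of right $A$-modules is $\cD(A)$, and $\cD_+(A)$ consists of the connective modules. A module is \emph{discrete} if its homology lies in degree $0$. We use $\Hom$ for complexes of morphisms and $\map$ for spaces of morphisms, and set $\Spec A:=\map(A,-)$. Prestacks may take values in a larger universe.

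Tensor products, limits and colimits are derived unless we call them ordinary. In particular this applies to the pushout $B*_AC$. The subcategory $\Alg_+$ is closed under pushouts, and $\H_0$ sends these to ordinary pushouts.

For a $B$-bimodule $W$ and a morphism $B\to C$, put $W_C:=C\ten_BW\ten_BC$. The cotangent complex $\Omega_{B/A}$ is the fibre of $B\ten_AB\to B$. It corepresents derivations (\cite[\S1.2]{Pri}, \cite[\S7.3.5]{HA}), which gives the following standard properties.
\begin{itemize}
\item[($\Omega1$)] For $A\to B\to C$ there is a natural exact triangle $(\Omega_{B/A})_C\to\Omega_{C/A}\to\Omega_{C/B}$.
\item[($\Omega2$)] If $B'=B*_AA'$, then $(\Omega_{B/A})_{B'}\simeq\Omega_{B'/A'}$.
\item[($\Omega3$)] If $C=B_0*_A\cdots*_AB_n$, then $\bigoplus_i(\Omega_{B_i/A})_C\simeq\Omega_{C/A}$.
\end{itemize}

\tableofcontents

\section{Descent along free products}\label{descentsn}

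\subsection{Decomposition over vertices}\label{verticessn}

\begin{definition}
Let $\Delta^{\mathrm{mk}}$ be the category of pairs $([n],i)$ with $i\in[n]$, whose morphisms are the morphisms in $\Delta$ preserving the marked element. A cosimplicial complex $Y^\bt$ \emph{decomposes over vertices} if there are a functor $Z$ on $\Delta^{\mathrm{mk}}$ and natural maps $Z([n],i)\to Y^n$ inducing equivalences $\bigoplus_{i=0}^nZ([n],i)\simeq Y^n$.
\end{definition}

We write $\Tot\,Y^\bt$ for the limit over $\Delta$, and $\Tot_nY^\bt$ for the partial totalisations. The latter are finite limits.

\begin{lemma}\label{vanishlemma}
If $Y^\bt$ decomposes over vertices, then the maps $\H_j\Tot_{n+1}Y^\bt\to\H_j\Tot_nY^\bt$ are all zero. In particular $\Tot\,Y^\bt\simeq0$.
\end{lemma}
\begin{proof}
We first show that each cochain complex $\H_jY^\bt$, with differential $\pd=\sum_l(-1)^l\pd^l$, is contractible. On the summand $\H_jZ([n],i)$, define $s$ to be $(-1)^{i+1}\sigma^i$ if $i<n$, and $0$ if $i=n$. The coface $\pd^l$ moves the marked element to $i+1$ if $l\le i$, and otherwise leaves it at $i$. For $i<n$, the identities
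\[
\sigma^{i+1}\pd^l=\pd^l\sigma^i\ \ (l\le i),\qquad\sigma^i\pd^{i+1}=\id,\qquad\sigma^i\pd^l=\pd^{l-1}\sigma^i\ \ (l>i+1)
\]
give $s\pd=\id+(-1)^i\pd\sigma^i=\id-\pd s$. For $i=n$, only $l=n+1$ contributes to $s\pd$, and it contributes the identity. Hence $s\pd+\pd s=\id$.

The spectral sequence of the tower $\{\Tot_nY^\bt\}$ therefore has $E_2=0$. Let $I_n$ be the image of $\H_j\Tot_{n+1}Y^\bt$ in $\H_j\Tot_nY^\bt$. An element of the kernel of $I_n\to I_{n-1}$ comes from the $E_1$-term. It comes from a $d_1$-cycle because it lifts to $\Tot_{n+1}$, hence from a $d_1$-boundary, and so it is zero. Since $I_{-1}=0$, all the groups $I_n$ vanish. The last statement follows from the Milnor sequence.
\end{proof}

The \emph{\v Cech conerve} of $A\to B$ is the cosimplicial algebra $B^\bt$ in which $B^n$ is the free product over $A$ of $n+1$ copies of $B$. The fold maps $B^n\to B$ give a morphism from $B^\bt$ to a constant diagram. Objects $E^\bt$ of $\lim_\Delta\cD(B^\bt)$ are called \emph{Cartesian modules}.

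\begin{lemma}\label{keylemma}
Take any morphism $A\to B$ in $\Alg$, a Cartesian module $E^\bt$ and a left $B$-module $Y$. Then the tower $\{\H_j\Tot_n(E^\bt\ten_AY)\}_n$ is pro-isomorphic to the constant tower $\H_j(E^0\ten_BY)$. In particular, the natural map $\Tot(E^\bt\ten_AY)\to E^0\ten_BY$ is an equivalence.
\end{lemma}
\begin{proof}
Regard $Y$ as a $B^n$-module by means of the fold map. The definition of $\Omega_{B^n/A}$ gives exact triangles
\[
E^n\ten_{B^n}\Omega_{B^n/A}\ten_{B^n}Y\to E^n\ten_AY\to E^n\ten_{B^n}Y,
\]
natural in $[n]$. The first term decomposes over vertices by ($\Omega3$). The third is constant because $E^\bt$ is Cartesian. Now apply Lemma \ref{vanishlemma}.
\end{proof}

\subsection{Pure morphisms}

Recall that a short exact sequence of ordinary modules is \emph{pure} if it stays exact after every ordinary tensor product, or equivalently if it is a filtered colimit of split sequences \cite[\S4J]{Lam}. Any additive functor to abelian groups which commutes with filtered colimits is therefore exact on pure sequences.

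\begin{definition}
A morphism $A\to B$ in $\Alg_+$ is \emph{pure} if every ordinary left $\H_0A$-module is a pure submodule of a left $\H_0B$-module.
\end{definition}

Equivalently, the map of ordinary tensor products
\[
M\ten_{\H_0A}Y\to M\ten_{\H_0A}\H_0B\ten_{\H_0A}Y
\]
is injective for all right modules $M$ and left modules $Y$. Our notion of purity is thus two-sided.

\begin{proposition}\label{convprop}
Let $A\to B$ be pure, let $E^\bt$ be a connective Cartesian module, and put $T:=\Tot\,E^\bt\in\cD(A)$. Then $T$ is connective, and
\[
T\ten_AY\to\Tot(E^\bt\ten_AY)
\]
is an equivalence for every bounded below left $A$-module $Y$.
\end{proposition}
\begin{proof}
Put $T_n:=\Tot_nE^\bt$, which has homology in degrees $\ge-n$, and consider the pro-abelian groups
\[
h_j(Y):=\{\H_j(T_n\ten_AY)\}_n.
\]
These take exact triangles to long exact sequences. We call a pro-object constant if it is isomorphic to an abelian group. Constant pro-objects are closed under kernels, cokernels and extensions.

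If $Y$ is a discrete $B$-module, then Lemma \ref{keylemma} shows that $h_j(Y)$ is constant, and zero for $j<0$. If $Y$ is a discrete $A$-module, choose pure embeddings $Y\to Y^0$ and $Y^0/Y\to Y^1$ into discrete $B$-modules. The functors $\H_j(T_n\ten_A-)$ are exact on pure sequences, so $h_j(Y)$ is the kernel of $h_j(Y^0)\to h_j(Y^1)$. It is again constant, and zero for $j<0$. By induction on the Postnikov tower, if $Y$ has bounded homology lying in degrees $\ge m$, then $h_j(Y)$ is constant for all $j$ and zero for $j<m$.

Now suppose only that $Y$ has homology in degrees $\ge m$, and take $j<m$. For fixed $n$, put $Y':=\tau_{\le j+n}Y$. The map $\H_j(T_n\ten_AY)\to\H_j(T_n\ten_AY')$ is injective, since $T_n\ten_A\tau_{>j+n}Y$ has homology in degrees $>j$. For $n'\gg n$, the transition map from stage $n'$ to stage $n$ vanishes for $Y'$, and hence it vanishes for $Y$. Thus $h_j(Y)=0$.

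Applying this to $\tau_{>j}Y$ gives $h_j(Y)\cong h_j(\tau_{\le j}Y)$ for every $j$ and every bounded below $Y$. So $h_j(Y)$ is always constant, and by the Milnor sequence it equals $\H_j\Tot(E^\bt\ten_AY)$. The case $Y=A$ shows that $T$ is connective.

It remains to see that $\H_j(T\ten_AY)\to h_j(Y)$ is an isomorphism. This holds for $Y=A$. It holds for $Y=A^{(I)}$ because the functor $(-)^{(I)}$ preserves pro-isomorphisms, and hence it holds for finite extensions of shifts of free modules. Any bounded below $Y$ receives a map from such a module whose cone has homology in degrees $>j+1$. Both sides vanish on that cone in degrees $j$ and $j+1$, which completes the proof.
\end{proof}

\begin{theorem}\label{purethm}
For a pure morphism $A\to B$ in $\Alg_+$, the functor
\[
\cD_+(A)\to\lim_{n\in\Delta}\cD_+(B^n)
\]
is an equivalence. The same holds for bounded below modules, for perfect modules and for finite projective modules. Moreover, for bounded below right and left $A$-modules $M$ and $Y$ we have
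\begin{equation}\label{toteqn}
M\ten_AY\simeq\Tot(M\ten_AB^\bt\ten_AY).
\end{equation}
\end{theorem}
\begin{proof}
By Proposition \ref{convprop}, the right adjoint $\Tot$ preserves connectivity. In cosimplicial degree $0$, the counit is the composite
\[
(\Tot\,E^\bt)\ten_AB\to\Tot(E^\bt\ten_AB)\to E^0.
\]
This is an equivalence by Proposition \ref{convprop} and Lemma \ref{keylemma}. Since both sides are Cartesian, the counit is an equivalence in all degrees.

If $M$ has homology in degrees $\ge m$, then $\H_m(M\ten_AB)$ is the ordinary tensor product $\H_mM\ten_{\H_0A}\H_0B$, which contains $\H_mM$ by purity. Thus $-\ten_AB$ is conservative on bounded below modules, and the unit is also an equivalence. Shifting gives the statement for bounded below modules. Proposition \ref{convprop} applied to $M\ten_AB^\bt$ then gives \eqref{toteqn}.

Finally, suppose that $M$ has homology in degrees $\ge m$ and that $M\ten_AB$ is perfect. Then $\H_mM\ten_{\H_0A}\H_0B$ is generated by a finitely generated submodule of $\H_mM$. The quotient by this submodule has zero base change, so is zero. We may therefore map a shifted finite free module to $M$ so that the cone has homology in degrees $\ge m+1$, and the cone still has perfect base change. Iterating shows that $M$ is almost perfect.

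For a discrete left module $Y$, a pure embedding into a discrete $B$-module $Y^0$ gives injections
\[
\H_j(M\ten_AY)\to\H_j\big((M\ten_AB)\ten_BY^0\big).
\]
So the Tor-amplitude of $M$ is contained in that of $M\ten_AB$. An almost perfect module is perfect if it has finite Tor-amplitude, and is finite projective if it is flat \cite[Propositions 7.2.4.23 and 7.2.4.20]{HA}. This gives the remaining statements.
\end{proof}

\subsection{The surjective topology}\label{topologysn}

For the rest of this section, the base is a field $k$.

\begin{definition}
A morphism $A\to B$ in $\Alg_+$ is a \emph{cover} if $C*_AB\neq0$ for every morphism $A\to C$ in $\Alg_+$ with $C\neq0$. We then also say that $\Spec B\to\Spec A$ is \emph{surjective}.
\end{definition}

Covers are stable under composition and base change, and if a composite $A\to B\to B'$ is a cover then so is $A\to B$. A connective algebra vanishes exactly when its $\H_0$ does, so the condition concerns only the ordinary algebras $\H_0A$ and $\H_0B$. It says that for every non-zero ordinary algebra $C$ under $\H_0A$, some non-zero vector space carries actions of $C$ and of $\H_0B$ which agree on $\H_0A$.

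Non-commutative points detect nilpotent elements. For instance $k[\epsilon]/\epsilon^2\to k$ is not a cover, as we see by embedding $k[\epsilon]/\epsilon^2$ in $\Mat_2(k)$. The general statement is the following.

\begin{lemma}\label{coverlemma}
Every cover is pure.
\end{lemma}
\begin{proof}
We may replace $A$ and $B$ by $\H_0A$ and $\H_0B$, and work with ordinary algebras and modules. Let $Y$ be a non-zero left $A$-module. Choose an infinite cardinal $\kappa\ge\dim_kY$, and consider the homomorphisms
\[
A\to E:=\End_k(Y)\to C:=\End_k(Y^{(\kappa)}).
\]
An idempotent $e\in E$ of rank $1$ has rank $\kappa=\dim_kY^{(\kappa)}$ in $C$, so $aeb=1$ for some $a,b\in C$. By hypothesis the ordinary pushout $C':=C*_AB$ is non-zero, so $e$ is non-zero in $C'$.

The left $E$-module $Ee\cong Y$ is simple, so the non-zero map $Ee\to C'$ is injective. Since $E$ is von Neumann regular, every injection of $E$-modules is pure, and it remains pure on restriction to $A$. Thus $Y$ is a pure $A$-submodule of the $B$-module $C'$.
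\end{proof}

\begin{theorem}\label{descentthm}
For a morphism $A\to B$ of connective DGAAs over a field, the following are equivalent. In \textup{(2)--(5)}, the condition is imposed on every base change $C\to C':=C*_AB$ in $\Alg_+$, and $C'^\bt$ denotes its \v Cech conerve.
\begin{enumerate}
\item The morphism is a cover.
\item The map $\H_0C\to\H_0C'$ is injective.
\item Bounded below $C$-modules are equivalent to bounded below Cartesian $C'^\bt$-modules.
\item Perfect $C$-modules are equivalent to perfect Cartesian $C'^\bt$-modules.
\item The algebra $C$ is the limit of $C'^\bt$ in $\Alg_+$.
\end{enumerate}
In particular, the universal effective epimorphisms of derived NC affine schemes are exactly the surjective morphisms.
\end{theorem}
\begin{proof}
If (1) holds, then every base change is a cover, and so is pure by Lemma \ref{coverlemma}. This gives (2). Theorem \ref{purethm} gives (3) and (4), and \eqref{toteqn} gives $C\simeq\Tot\,C'^\bt$, hence (5). Conversely, each of (2)--(5) fails if $C\neq0$ and $C'=0$.
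\end{proof}

\begin{definition}
The \emph{surjective topology} on $\Alg_+^{\mathrm{op}}$ is the topology generated by the covers. A \emph{stack} is a sheaf for this topology, that is, a functor $F$ on $\Alg_+$ with $F(A)\simeq\lim_\Delta F(B^\bt)$ for every cover $A\to B$.
\end{definition}

\begin{corollary}\label{stackcor}
The following functors of $C\in\Alg_+$ are stacks:
\begin{enumerate}
\item $\Spec A$, for any $A\in\Alg$;
\item the $\infty$-categories of connective, of perfect and of finite projective $C$-modules, and hence the prestacks $\Perf$ and $\cP$ of \cite[\S2.2]{Pri};
\item the space $\Mor(\cA,C)$ of dg functors from a small dg category $\cA$ to perfect $C$-modules;
\item the $\infty$-categories of connective $S$--$C$-bimodules and $C$--$S$-bimodules for fixed $S\in\Alg_+$, and of connective $C$-bimodules;
\item the cotangent complex $\Omega_{C/k}$.
\end{enumerate}
\end{corollary}
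\begin{proof}
The first three are immediate from Lemma \ref{coverlemma} and Theorem \ref{purethm}. Connective $S$--$C$-bimodules are left $S$-modules in $\cD_+(C)$, and forming these commutes with limits. The other side follows because the opposite of a cover is a cover. Applying both statements gives descent for $C$-bimodules, since a limit over $\Delta\times\Delta$ can be computed on the diagonal.

For (5), take a cover $A\to B$ and the triangle $(\Omega_{A/k})_{B^\bt}\to\Omega_{B^\bt/k}\to\Omega_{B^\bt/A}$. The first term has totalisation $\Omega_{A/k}$, by (4) applied to all non-negative shifts of $\Omega_{A/k}$. The third decomposes over vertices.
\end{proof}

\subsection{Examples}\label{examplesn}

Every morphism admitting a retraction is a cover, as are $A\to\H_0A$ and $A\to A\ten_kS$ for non-zero connective $S$. The next result shows that the topology includes the covers of commutative geometry.

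\begin{proposition}\label{fpqcprop}
Let $Z\to Z'$ be a faithfully flat map of ordinary commutative $k$-algebras, and let $A$ be an ordinary $Z$-algebra. Then $A\to A\ten_ZZ'$ is a cover. In particular, so is $Z\to Z'$.
\end{proposition}
\begin{proof}
Take a non-zero ordinary algebra $C$ under $A$, in which $Z$ need not be central. Regarding $C$ as a left module, put
\[
I:=\Hom_k(C,k),\qquad I':=\Hom_k(Z'\ten_ZC,k).
\]
These are right modules over $C$ and over $A\ten_ZZ'$ respectively.

By faithful flatness, $Z\to Z'$ is a pure monomorphism of $Z$-modules, and there is a pure epimorphism $Z^{(J)}\to Z'$ with $J$ infinite. Tensoring with $C$ gives a pure monomorphism and a pure epimorphism of left $A$-modules, whose $k$-linear duals split. So, as $A$-modules, $I$ is a summand of $I'$, and $I'$ is a summand of $I^J$.

Each of $P:=I^J$ and $P':=(I')^J$ is therefore a summand of the other, and each is isomorphic to its own square. The Eilenberg swindle gives $P\cong P\oplus P'\cong P'$. Thus $P$ is a non-zero vector space with compatible actions of $C$ and of $A\ten_ZZ'$.
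\end{proof}

\begin{remark}
There is no conflict with \cite{Rey}. The obstruction there comes from the family of projections $k\times k\to k$, whose base change to $\Mat_2(k)$ consists of zero rings. For us, a finite Zariski covering of $Z$ gives the single cover $Z\to\prod_iZ[f_i^{-1}]$, and the family of its factors is not declared to be covering.
\end{remark}

\begin{example}
A module $P$ over $C\in\Alg_+$ becomes free of rank $1$ on some cover if and only if it is a finite projective generator.

Suppose that $P$ is a finite projective generator. Its functor of rank $1$ trivialisations is affine over $\Spec C$, because $\cP$ is $1$-geometric \cite[\S2.2.4]{Pri}. To see that this affine scheme is surjective, take a non-zero ordinary algebra $C'$ under $C$, and put $V:=(C')^{(\kappa)}$ for an infinite cardinal $\kappa\ge\dim_kC'$. Then $P\ten_CV$ and $V$ have the same dimension, so
\[
P\ten_C\End_k(V)\cong\Hom_k(V,P\ten_CV)\cong\End_k(V)
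\]
as right $\End_k(V)$-modules. Conversely, a locally free module of rank $1$ is finite projective by descent. It vanishes over the quotient of $\H_0C$ by its trace ideal, so that quotient is zero.

The prestack $[\Spec A/\bG_m]$ of \cite[\S1.3]{Pri} is the part of $\Mor(A,-)$ on which the underlying module is free of rank $1$. Its stackification is therefore the moduli stack of representations of $A$ on all finite projective generators. This single quotient contains the representation stacks of every positive rank.
\end{example}

\section{Affine groupoids and corings}\label{groupoidsn}

In this section the base ring $R$ is arbitrary, and algebras need not be connective.

\subsection{The setup}

Let $\Cat$ be the $\infty$-category of presentable stable $R$-linear $\infty$-categories $\cC$ with a distinguished object $\cO$. Its morphisms are the colimit-preserving linear functors equipped with an identification of distinguished objects. Define $\Cat_+$ in the same way, using presentable $\infty$-categories tensored over $\cD_+(R)$. We need the following results of Lurie. The first three also hold for $\Alg_+$, $\cD_+$ and $\Cat_+$.
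\begin{itemize}
\item[(C1)] The functor $A\mapsto(\cD(A),A)$ from $\Alg$ to $\Cat$ is fully faithful and preserves colimits. Its essential image consists of the pairs for which the right adjoint of $-\ten\cO\colon\cD(R)\to\cC$ is conservative and preserves colimits \cite[Theorem 4.8.5.11 and Proposition 4.8.5.8]{HA}.
\item[(C2)] Limits in $\Cat$ are limits of the underlying $\infty$-categories. Pushouts are fibre products along the right adjoints \cite[\S5.5.3]{HTT}.
\item[(C3)] Colimit-preserving linear functors $\cD(A)\to\cD(B)$ are equivalent to $A$--$B$-bimodules \cite[Theorem 4.8.4.1]{HA}.
\item[(C4)] A left adjoint $\omega$ is comonadic if and only if it is conservative and $\omega$-split cosimplicial objects have limits which it preserves. A functor between the sources of two comonadic functors, over their common target, is an equivalence if it induces an equivalence of comonads \cite[Theorem 4.7.3.5 and Corollary 4.7.3.16]{HA}.
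\end{itemize}

\begin{definition}
A morphism $\omega\colon\cC\to\cD(B)$ in $\Cat$, or $\omega\colon\cC\to\cD_+(B)$ in $\Cat_+$, is \emph{affine} if its right adjoint $\omega_*$ preserves colimits.
\end{definition}

The functor $\omega_*$ is then linear, because $R$ generates $\cD(R)$ and $\cD_+(R)$. By (C3) we have $\omega\omega_*\simeq-\ten_B\Gamma$ for a \emph{$B$-coring} $\Gamma$, meaning a coalgebra in $B$-bimodules. The object $\cO$ makes $B$ a $\Gamma$-comodule, and such a comodule structure is what we mean by a \emph{grouplike element}. Conversely, for a coring with a grouplike element, the forgetful functor from comodules is affine and comonadic, and it determines the coring. We therefore use the following model.

\begin{definition}
The $\infty$-category $\Coring(B)$ of $B$-corings with a grouplike element is the full subcategory of $\Cat_{/\cD(B)}$ on the affine comonadic functors. If $B$ is connective, we call such a coring connective when its bimodule $\Gamma$ is connective.
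\end{definition}

\begin{lemma}\label{pushoutlemma}
The pushout of two affine morphisms $\omega_i\colon\cC\to\cD(B_i)$ is of the form $\cD(B')$, and $\cC\to\cD(B')$ is affine. The same holds in $\Cat_+$.
\end{lemma}
\begin{proof}
By (C2), the pushout consists of triples $(N_0,N_1,\alpha\colon\omega_{0*}N_0\simeq\omega_{1*}N_1)$. Colimits are computed componentwise, since the functors $\omega_{i*}$ preserve them. The right adjoint of $-\ten\cO$ sends a triple to the complex underlying $N_0$, which is also the complex underlying $N_1$. It is thus conservative and preserves colimits, so (C1) applies. The right adjoint of $\cC\to\cD(B')$ sends a triple to $\omega_{0*}N_0$, so it too preserves colimits.
\end{proof}

\begin{definition}
An \emph{affine groupoid on $B$} is a cosimplicial object $B^\bt$ of $\Alg$ with $B^0=B$, such that $\map(B^\bt,C)$ is a groupoid object in spaces \cite[\S6.1.2]{HTT} for every $C$. Morphisms are required to be the identity on $B$. The \emph{quotient} of $B^\bt$ is the prestack $X(C):=|\map(B^\bt,C)|$ on $\Alg$, and we write $u\colon\Spec B\to X$ for the natural map.
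\end{definition}

The \v Cech nerve of $u$ is $\Spec B^\bt$. The functor $X$ preserves finite products, because geometric realisation does. We put
\[
\cD(X):=\lim_{(C,\,x\in X(C))}\cD(C)\simeq\lim_{n\in\Delta}\cD(B^n).
\]
For $x\in X(C)$, we write $x^*\colon\cD(X)\to\cD(C)$ for the projection and $x_*$ for its right adjoint.

\subsection{Direct images}

Fix an affine groupoid with quotient $X$. Let $\cS$ be the $\infty$-category of pairs $(C,x)$ with $x\in X(C)$, and with morphisms the algebra maps respecting the points. We usually suppress $x$.

The category $\cS$ has binary products, given by products of algebras. It also has binary coproducts, which we denote by $\sqcup$. Indeed, any two points lift to $\Spec B$, and then
\[
\Spec C\times_X\Spec C'\simeq\Spec(C*_BB^1*_BC').
\]
Pushouts in $\cS$ are computed in $\Alg$.

\begin{definition}
For $C\in\cS$, put $L_C:=(\Omega_{(C\sqcup C)/C})_C$. Here $C\sqcup C$ lies under its second factor, and the base change is along the fold map.
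\end{definition}

This is the cotangent complex of $\Spec C$ relative to $X$. It is functorial in $C\in\cS$.

\begin{lemma}\label{Llemma}
\begin{enumerate}
\item For $C\to C'$ in $\cS$, there is a natural exact triangle $(L_C)_{C'}\to L_{C'}\to\Omega_{C'/C}$.
\item If $C'=C_0\sqcup\cdots\sqcup C_n$, then $\bigoplus_i(L_{C_i})_{C'}\simeq L_{C'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $C\sqcup C'=(C\sqcup C)*_CC'$, so ($\Omega2$) gives $(L_C)_{C'}\simeq(\Omega_{(C\sqcup C')/C'})_{C'}$. For (1), apply ($\Omega1$) to $C'\to C\sqcup C'\to C'\sqcup C'$, and then ($\Omega2$) to $C'\sqcup C'=C'*_C(C\sqcup C')$. For (2), note that $C'\sqcup C'$ is the free product over $C'$ of the algebras $C_i\sqcup C'$, and apply ($\Omega3$).
\end{proof}

Let $e_1,e_2$ be the standard idempotents of $C\times C$. The \emph{corner} of a $(C\times C)$-bimodule $W$ is the $C$-bimodule $e_1We_2$. We define $\Gamma_C$ to be the corner of $L_{C\times C}$.

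\begin{lemma}\label{Gammalemma}
There are natural exact triangles $L_C\to\Gamma_C\to C$. For every $C\to C'$ in $\cS$, the map $(\Gamma_C)_{C'}\to\Gamma_{C'}$ is an equivalence.
\end{lemma}
\begin{proof}
Apply Lemma \ref{Llemma}(1) to the diagonal $C\to C\times C$. The corner of $(L_C)_{C\times C}$ is $L_C$, and the corner of $\Omega_{(C\times C)/C}$ is $C\ten_CC=C$. This gives the triangle. For the second statement, apply the same lemma to $C\times C\to C'\times C'$, and observe that $\Omega_{(C'\times C')/(C\times C)}$ has corner zero.
\end{proof}

\begin{proposition}\label{pushprop}
Take $(S,y)\in\cS$ and $N\in\cD(S)$. For $(C,x)\in\cS_{/S}$, regard $N$ as a $C$-module, so that $x_*N=y_*N$. Then the counit $x^*x_*N\to N$ is equivalent to the map
\[
N\ten_C\Gamma_C\to N,
\]
naturally in $N$ and in $C\in\cS_{/S}$. In particular, its fibre is $N\ten_CL_C$.
\end{proposition}
\begin{proof}
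The forgetful functor $\cS_{/S}\to\cS$ has the right adjoint $-\times S$, so restriction along it does not change limits. Thus $\cD(X)\simeq\lim_{C\in\cS_{/S}}\cD(C)$. By Lemma \ref{Gammalemma}, the modules $G(C):=N\ten_C\Gamma_C$ define an object $G\in\cD(X)$, and we have compatible maps $G(C)\to N$. By adjunction, such a family is determined by its member $y^*G\to N$ at the terminal object $S$, and the same is true of the family of counits. It therefore suffices to show that
\[
\Hom_X(E,G)\to\Hom_S(y^*E,N)
\]
is an equivalence for all $E\in\cD(X)$.

Put $S^0:=B\times S$, and let $S^n$ be the coproduct in $\cS$ of $n+1$ copies of $S^0$. Then $S^\bt$ is a diagram in $\cS_{/S}$. Since $u$ factors through $\Spec S^0$, we have $X\simeq|\Spec S^\bt|$. Consider the exact triangles
\[
\Hom_{S^n}(E(S^n),N\ten_{S^n}L_{S^n})\to\Hom_{S^n}(E(S^n),G(S^n))\to\Hom_{S^n}(E(S^n),N).
\]
The middle term has totalisation $\Hom_X(E,G)$, and the last is constant with value $\Hom_S(y^*E,N)$. The first decomposes over vertices by Lemma \ref{Llemma}(2), so its totalisation vanishes by Lemma \ref{vanishlemma}.
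\end{proof}

\begin{corollary}\label{comonadcor}
The functor $u^*\colon\cD(X)\to\cD(B)$ is affine and comonadic, with coring $\Gamma_B$.
\end{corollary}
\begin{proof}
The functor $u^*$ is conservative and preserves colimits. Since $u^*u_*\simeq-\ten_B\Gamma_B$ preserves colimits, so does $u_*$. A $u^*$-split cosimplicial object becomes split in every $\cD(B^n)$. Its limits there are preserved by all the transition functors, so they assemble to a limit in $\cD(X)$. Now apply (C4).
\end{proof}

\subsection{The classification of affine groupoids}

The next result recovers the arrows of the groupoid from its modules.

\begin{proposition}\label{fibreprop}
Restriction along the two maps $B\to B^1$ gives an equivalence
\[
\Phi\colon\cD(B^1)\to\cD(B)\times_{\cD(X)}\cD(B),
\]
where the fibre product is formed using $u_*$.
\end{proposition}
\begin{proof}
We begin with full faithfulness. Write $(S,y)$ for $B^1=C_0\sqcup C_1$, with $C_0=C_1=B$. Take $N,N'\in\cD(S)$, and put $H:=\Hom_X(y_*N,y_*N')$. For $(C,x)\in\cS_{/S}$ we have $H\simeq\Hom_C(x^*x_*N,N')$. Proposition \ref{pushprop} therefore gives exact triangles
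\[
\Hom_C(N,N')\to H\to\Hom_S(N\ten_S(L_C)_S,N'),
\]
natural in $C$. By Lemma \ref{Llemma}(2), the third term for $C=S$ is the product of the third terms for $C_0$ and $C_1$. This says precisely that
\[
\Hom_S(N,N')\simeq\Hom_{C_0}(N,N')\times_H\Hom_{C_1}(N,N').
\]

For essential surjectivity, call an equivalence $\alpha\colon u_*N_0\to u_*N_1$ \emph{good} if the triple $(N_0,N_1,\alpha)$ lies in the essential image of $\Phi$. Since $\Phi$ is exact and fully faithful, and $\cD(B^1)$ is idempotent complete, this image is closed under extensions and direct summands.

Identities are good, by restriction along the codegeneracy $B^1\to B$. Composites of good equivalences are good. Indeed $B^2=B^1*_BB^1$, so $\cD(B^2)\simeq\cD(B^1)\times_{\cD(B)}\cD(B^1)$ by (C1) and (C2). Thus two composable good equivalences come from a $B^2$-module, whose restriction along the remaining coface gives their composite.

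For any morphism $f\colon u_*N'\to u_*N$, the automorphism $\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$ of $u_*(N\oplus N')$ is good, because its triple is an extension of $(N',N',\id)$ by $(N,N,\id)$. The same holds for lower triangular matrices. Given an arbitrary equivalence $\alpha\colon u_*N_0\to u_*N_1$, we now use Whitehead's identity
\[
\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\alpha^{-1}&1\end{pmatrix}
\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}
=\begin{pmatrix}0&\alpha\\-\alpha^{-1}&0\end{pmatrix}
\]
for automorphisms of $u_*(N_1\oplus N_0)$. It shows that the right-hand side is good. The corresponding triple is the direct sum of $(N_0,N_1,\alpha)$ and $(N_1,N_0,-\alpha^{-1})$, so $\alpha$ is good.
\end{proof}

\begin{theorem}\label{coringthm}
For any $B\in\Alg$, the functor
\[
B^\bt\mapsto\big(u^*\colon\cD(X)\to\cD(B)\big)
\]
is an equivalence from the $\infty$-category of affine groupoids on $B$ to $\Coring(B)$. Its inverse is the \v Cech conerve in $\Cat$. If $B$ is connective, then groupoids in $\Alg_+$ correspond to connective corings.
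\end{theorem}
\begin{proof}
Formation of \v Cech conerves and of limits gives an adjunction between $\Cat_{/\cD(B)}$ and the cosimplicial objects of $\Cat$ with zeroth term $\cD(B)$. By Lemma \ref{pushoutlemma} and (C1), the conerve of an affine morphism is $\cD(B^\bt)$ for an affine groupoid $B^\bt$. By Corollary \ref{comonadcor}, the limit of an affine groupoid lies in $\Coring(B)$. So the adjunction restricts to the two categories in question.

In cosimplicial degree $1$, the counit is the left adjoint of $\Phi$, so it is an equivalence by Proposition \ref{fibreprop}. It is then an equivalence in all degrees, as both sides are iterated pushouts of their terms in degree $1$.

For the unit, take any affine morphism $\omega\colon\cC\to\cD(B)$, with conerve $B^\bt$ and quotient $X$. The right adjoint of $\cC\to\cD(X)$ gives the second functor in
\[
\cD(B^1)\xrightarrow{\ \Phi\ }\cD(B)\times_{\cD(X)}\cD(B)\to\cD(B)\times_{\cC}\cD(B).
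\]
The composite is an equivalence by construction, so the second functor is an equivalence. Consider morphisms from $(N,N,\id)$ to $(N',N',\id)$. On both sides they form a fibre product of two copies of $\Hom_B(N,N')$. By stability, the map between the bases
\[
\Hom_X(u_*N,u_*N')\to\Hom_\cC(\omega_*N,\omega_*N')
\]
is an equivalence. By adjunction, this means that $\omega\omega_*\to u^*u_*$ is an equivalence. If $\omega$ is comonadic, then (C4) gives $\cC\simeq\cD(X)$.

Now let $B$ be connective. If $B^1$ is connective, then so is $\Omega_{B^1/B}$, since the multiplication $B^1\ten_BB^1\to B^1$ has a section. Hence $L_B$ and $\Gamma_B$ are connective.

Conversely, suppose that $\Gamma$ is connective. The subcategory $\omega^{-1}\cD_+(B)$ is presentable and closed under colimits and extensions, so it is the connective part of a $t$-structure on $\cC$ \cite[Proposition 1.4.4.11]{HA}. The functor $\omega_*$ is left $t$-exact by adjunction, and right $t$-exact because $\Gamma$ is connective. Thus $\cD(B^1)=\cD(B)\times_\cC\cD(B)$ has a $t$-structure for which both projections are $t$-exact. Their left adjoints are right $t$-exact, so $B^1=B\ten_BB^1$ is connective. So then are all the algebras $B^n$.
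\end{proof}

\begin{corollary}\label{sweedlercor}
For every morphism $A\to B$ in $\Alg$, Cartesian modules over the \v Cech conerve are equivalent to comodules over the Sweedler coring $B\ten_AB$.
\end{corollary}
\begin{proof}
By (C1), the conerve of the affine morphism $\cD(A)\to\cD(B)$ is the conerve of $A\to B$. The proof of Theorem \ref{coringthm} identifies the two comonads, and Corollary \ref{comonadcor} applies.
\end{proof}

\subsection{Artin groupoids and Lie algebroids}

The groupoid of a coring can be described explicitly. For $x,y\colon B\to C$, write ${}_yC_x$ for $C$ regarded as a $B$-bimodule through $y$ on the left and $x$ on the right. The adjunction $\omega\dashv\omega_*$ and (C3) identify linear natural transformations as
\begin{equation}\label{nateqn}
\map(x^*\omega,y^*\omega)\simeq\map(x^*\omega\omega_*,y^*)\simeq\map_{B\text{--}B}(\Gamma,{}_yC_x).
\end{equation}
An arrow from $x$ to $y$ is an invertible transformation together with an identification of its value at $\cO$ with the identity. In other words, it is a convolution-invertible bimodule map $\Gamma\to{}_yC_x$ which sends the grouplike element to $1$.

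By the obstruction theory of \cite[\S1.2]{Pri}, a morphism in $\Alg_+$ is homotopy submersive exactly when it is homotopy finitely presented and its cotangent complex is a finite projective bimodule. The derived NC Artin $1$-hypergroupoids of \cite[\S2.2.1]{Pri} are the affine groupoids in $\Alg_+$ for which both maps $B\to B^1$ are homotopy submersive.

\begin{corollary}\label{liecor}
Let $B\in\Alg_+$ be homotopy finitely presented. Then derived NC Artin $1$-hypergroupoids on $\Spec B$ correspond to the $B$-corings with a grouplike element for which the fibre of the counit $\Gamma\to B$ is a finite projective bimodule.
\end{corollary}
\begin{proof}
The fibre of the counit is $L_B$, which is a base change of $\Omega_{B^1/B}$. So the condition is necessary.

Conversely, suppose that $L_B$ is finite projective. Then the groupoid is connective. By Lemma \ref{Llemma}, the cotangent complex of either map $B\to B^1$ is the base change of $L_B$ along the other, so it is finite projective. Since $B$ is homotopy finitely presented, it is perfect as a bimodule, and hence so is $\Gamma$. The spaces \eqref{nateqn} therefore commute with filtered colimits in $C$, and so do the spaces of arrows from $x$ to $y$. Thus $B*_RB\to B^1$ is homotopy finitely presented, and hence so are both maps $B\to B^1$.
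\end{proof}

\begin{remark}
When $B$ is an ordinary algebra over a field, these corings are the normal bocses with finite projective kernel $L$. By Roiter's correspondence \cite{Roi}, they amount to differentials on the tensor algebra $T_B(L)$, with $L$ in cochain degree $1$. Such cochain algebras are among the stacky DGAAs which play the part of Lie algebroids in \cite[\S3.1]{Pri}. Corollary \ref{liecor} says that each of them integrates to an Artin groupoid, and that every Artin groupoid on $\Spec B$ arises uniquely in this way. For instance $k\langle s\rangle$ with $\pd s=s^2$ corresponds to the coalgebra dual to $k\times k$, and \eqref{nateqn} returns the whole group $\bG_m$.
\end{remark}

\section{Geometric stacks}\label{stacksn}

We return to a base field $k$, and to functors on $\Alg_+$.

\subsection{Tannaka duality}

\begin{definition}
An \emph{atlas} for a stack $\fX$ is a morphism $\Spec B\to\fX$, with $B\in\Alg_+$, whose pullback to any $\Spec C\to\fX$ is affine and surjective over $\Spec C$. A stack is \emph{geometric} if it has an atlas. We write $\cD_+(\fX)$ for the limit of $\cD_+(C)$ over all points $\Spec C\to\fX$.
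\end{definition}

No flatness or finiteness is required of an atlas.

For $\cC\in\Cat_+$, put
\[
\cM_\cC(C):=\map_{\Cat_+}(\cC,\cD_+(C)).
\]
This is a stack by Corollary \ref{stackcor}. If $\phi\in\cM_\cC(C)$ and $\omega\in\cM_\cC(B)$ are affine, then Lemma \ref{pushoutlemma} gives a connective algebra $C*_\cC B$ with
\begin{equation}\label{fibreeqn}
\Spec C\times_{\cM_\cC}\Spec B\simeq\Spec(C*_\cC B).
\end{equation}

Now let $\Gamma\in\Coring(B)$ be connective, with groupoid $B^\bt$. Let $\cC=\lim_m\cD_+(B^m)$ be its category of connective comodules, and $\omega\colon\cC\to\cD_+(B)$ the forgetful functor, which is affine.

\begin{definition}
The stack $\fX_\Gamma\subset\cM_\cC$ is the image of $\omega\colon\Spec B\to\cM_\cC$. Thus $\fX_\Gamma(C)$ consists of those $\phi$ which, after base change along some cover $C\to C^0$, take the form $\omega(-)\ten_BC^0$ for a morphism $B\to C^0$.
\end{definition}

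\begin{lemma}\label{affinelemma}
Every $\phi\in\fX_\Gamma(C)$ is affine.
\end{lemma}
\begin{proof}
Choose a cover $C\to C^0$ as in the definition, with conerve $C^\bt$, and let $r_n\colon\cD_+(C^n)\to\cD_+(C)$ be restriction. The functor $\phi_*r_n$ is right adjoint to $\phi(-)\ten_CC^n\simeq\omega(-)\ten_BC^n$. It is therefore a restriction of scalars followed by $\omega_*$, so it is linear and preserves colimits.

By (C3), a colimit-preserving linear functor $\cD_+(C)\to\cC$ is a compatible family $(W^m)_m$ of connective $C$--$B^m$-bimodules. Precomposition with $r_n$ corresponds to the extension of scalars $C^n\ten_C-$. By Corollary \ref{stackcor}(4), such functors satisfy descent in $C$. The compatible family $(\phi_*r_n)_n$ thus comes from a colimit-preserving functor $\psi=(W^m)_m$, with compatible equivalences $\psi r_n\simeq\phi_*r_n$.

For $N\in\cD_+(C)$ we have $N\simeq\Tot(N\ten_CC^\bt)$, and $\phi_*$ preserves limits. So we obtain a natural map
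\[
\psi N\to\Tot\,\psi(N\ten_CC^\bt)\simeq\Tot\,\phi_*(N\ten_CC^\bt)\simeq\phi_*N.
\]
The image in $\cD_+(B^m)$ of the cone $\psi N\to\psi(N\ten_CC^\bt)$ is
\[
N\ten_CW^m\to N\ten_CC^\bt\ten_CW^m,
\]
which is a limit cone by \eqref{toteqn}. As this holds for all $m$, the original cone is a limit in $\cC$. Hence $\phi_*\simeq\psi$.
\end{proof}

\begin{theorem}\label{tannakathm}
\begin{enumerate}
\item For $B\in\Alg_+$, the construction $\Gamma\mapsto\fX_\Gamma$ is an anti-equivalence from connective $B$-corings with a grouplike element to stacks with atlas $\Spec B$. Moreover, $\cD_+(\fX_\Gamma)$ is the category of connective $\Gamma$-comodules.
\item Let $\fX$ be a geometric stack with atlas $\Spec B$, and put $\cC:=\cD_+(\fX)$. Then $\fX$ has affine diagonal, and for every $C\in\Alg_+$ the map
\[
\fX(C)\to\map_{\Cat_+}(\cC,\cD_+(C)),\qquad x\mapsto x^*,
\]
is an equivalence onto the union of components consisting of the affine functors for which $C\to C*_\cC B$ is a cover.
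\end{enumerate}
\end{theorem}
\begin{proof}
Take a connective coring $\Gamma$, with groupoid $B^\bt$ and quotient $X$, restricted now to $\Alg_+$, and let $\cC$ be its category of connective comodules. Since $u_*$ preserves connectivity, Proposition \ref{fibreprop} restricts to an equivalence $\cD_+(B^1)\simeq\cD_+(B)\times_\cC\cD_+(B)$. So $B*_\cC B\simeq B^1$, and the \v Cech nerve of $\Spec B\to\cM_\cC$ is $\Spec B^\bt$.

It follows that $X$ is the image of this map as a prestack, and that $\fX_\Gamma$ is the stackification of $X$. Since $\cD_+$ is a stack, we obtain $\cD_+(\fX_\Gamma)\simeq\cD_+(X)=\cC$.

By Lemma \ref{affinelemma} and \eqref{fibreeqn}, any fibre product of affines over $\fX_\Gamma$ is affine. If $\phi\in\fX_\Gamma(C)$, then some cover of $C$ factors through $C*_\cC B$, so $C\to C*_\cC B$ is a cover. Conversely, if $\phi$ is affine and $C\to C*_\cC B$ is a cover, then $\phi\in\fX_\Gamma(C)$ by definition. Thus $\Spec B$ is an atlas for $\fX_\Gamma$, and (2) holds for this stack.

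Finally, let $\Spec B\to\fX$ be any atlas. Its \v Cech nerve is a connective affine groupoid. The quotient prestack is a subfunctor of $\fX$ which contains every point locally, so $\fX$ is its stackification. Forming \v Cech nerves and forming stackified quotients are therefore inverse equivalences between stacks with atlas $\Spec B$ and connective affine groupoids on $B$. Theorem \ref{coringthm} now gives (1), and hence (2) in general.
\end{proof}

Taking limits in $C$ shows that a morphism between geometric stacks is determined, together with all higher homotopies, by its pullback functor and the identification of structure sheaves.

\subsection{Flat corings and abelian categories}

Suppose that $B$ is an ordinary algebra and that $\Gamma$ is an ordinary coring with a grouplike element, flat as a left $B$-module. Its derived tensor powers are discrete, so it defines a connective object of $\Coring(B)$. The comonad preserves discrete modules, so the objects of $\cD_+(\fX_\Gamma)$ which are discrete on the atlas are the ordinary $\Gamma$-comodules.

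After interchanging left and right, this applies to all the space covers of \cite[\S2.2]{KR}. It also applies to the coring $\cO(U\times_YU)$ of an affine flat atlas $U\to Y$ of a quasi-compact scheme or algebraic stack with affine diagonal. Each of these thus yields a geometric NC stack with the given category of quasi-coherent sheaves.

A \emph{vector bundle} on a geometric stack is a module which is finite projective at every point. By Theorem \ref{purethm}, it suffices to check this on an atlas.

\begin{corollary}\label{abeliancor}
Let $\cA$ be an essentially small $k$-linear abelian category, with a non-zero object $\cO$. Then $\cA$ is equivalent to the category of vector bundles on a geometric NC stack, with $\cO$ corresponding to the structure sheaf.
\end{corollary}
\begin{proof}
Let $I$ be an injective cogenerator of the Grothendieck category $\Ind\,\cA$. Then $F:=\Hom_k(\Hom(-,I),k)$ is a faithful exact functor from $\cA$ to vector spaces. Replacing $F$ by a large direct sum of copies of itself, we may assume that $FE$ has the same infinite dimension for all non-zero $E\in\cA$. Put
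\[
B:=\End_k(F\cO),\qquad\omega E:=\Hom_k(F\cO,FE).
\]
Then $\omega$ is faithful and exact, with $\omega\cO=B$, and $\omega E$ is free of rank $1$ for $E\neq0$.

Extend $\omega$ to a colimit-preserving exact functor on $\Ind\,\cA$. It still detects zero objects. Indeed, for a non-zero filtered colimit $\varinjlim E_i$ there is an $i$ for which all the maps $E_i\to E_j$ are non-zero. Since $\omega E_i$ is finitely generated, its map to $\varinjlim\omega E_j$ is then non-zero.

The right adjoint of $\omega$ is $N\mapsto\Hom_B(\omega(-),N)$. This is exact and preserves direct sums, because $\omega$ takes finite projective values on $\cA$. By Beck's theorem, $\Ind\,\cA$ is therefore the category of comodules over a left flat ordinary $B$-coring $\Gamma$, and $\cO$ gives a grouplike element.

Vector bundles on $\fX_\Gamma$ are thus the objects $E\in\Ind\,\cA$ with $\omega E$ finite projective. These include the objects of $\cA$. Conversely, for such an $E$ there is a map $E_0\to E$ from an object of $\cA$ with $\omega E_0\to\omega E$ surjective, and this map is an epimorphism. The kernel again has finite projective image under $\omega$, so it too is a quotient of an object of $\cA$. Hence $E$ is the cokernel of a morphism in $\cA$, and lies in $\cA$.
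\end{proof}

\end{document}
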